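# Small hyperspheres of prescribed curvature and the Euler Characteristic: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give short proofs of Smith's existence, signature and uniqueness theorems for small hyperspheres of prescribed curvature. One application of the maximum principle replaces the compactness theory of the original proof, and extends uniqueness to every curvature function.

## 1 - Introduction.

### 1.1 Background.

Ye [15] showed that every non-degenerate critical point of the scalar curvature of a Riemannian manifold $M$ is surrounded by small spheres of constant mean curvature. His method has since been adapted to degenerate critical points [11], to other curvatures [9] and to non-constant data [4]. In [14], Smith treats general curvature functions, computes the signature of each such sphere, and proves under additional hypotheses that no other small convex spheres have the same curvature. The signatures sum to $-\chi(M)$, and this is the value of the degree constructed by Rosenberg and Smith in [12].

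The last two steps of [14] are long. The signature is obtained from a fourth order expansion of the Jacobi operator. Uniqueness is obtained by a blow-up argument, which uses a Hadamard-Stoker theorem, a study of segments in the boundaries of convex sets, the interior estimates of Sheng, Urbas and Wang [13], a compactness theorem for immersions, Alexandrov reflection, and three successive asymptotic refinements. The count is revisited in [12, §3.3] for pinched hypersurfaces of prescribed mean curvature, with a sketch of more general cases.

None of these tools is needed below. The signature follows from one differentiation of the reduced equation. Uniqueness follows from a direct estimate showing that every small convex solution is almost umbilic.

### 1.2 Main Results.

Let $(M,g)$ be a closed Riemannian manifold of dimension $n+1\geqslant2$. Let $K$ be a curvature function (Section 2.1), and let $f\in C^\infty(M)$. We normalise the Ricci and scalar curvatures so that $\mathrm{Ric}=g$ and $R=1$ on the unit sphere, and we set:
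$$
h_t=t^{-1}(1+t^2f),\qquad c=\frac{n+1}{2(n+3)},\qquad R_f=R+c^{-1}f.
$$
Let $S_x$ be the unit sphere of $T_xM$. For $\varphi\in C^\infty(S_x)$, the **centred sphere** $(t,x,\varphi)$ is the map:
$$
i:S_x\to M,\qquad i(y)=\mathrm{Exp}_x\big(t(1+\varphi(y))y\big).
$$

**Theorem I, Existence.** *Let $p$ be a non-degenerate critical point of $R_f$. There is a smooth family $(p_t,\varphi_t)_{t\in[0,\epsilon[}$, with $p_0=p$ and $\varphi_t=O(t^2)$, such that $\Sigma_t:=(t,p_t,\varphi_t)$ has $K$-curvature $h_t$ for every $t\in\,]0,\epsilon[$.*

As in [14], we call these hypersurfaces **Ye's spheres**.

**Theorem II, Signature.** *For small $t>0$, the sphere $\Sigma_t$ is non-degenerate, and:*
$$
\mathrm{Sgn}(\Sigma_t)=-(-1)^{n+1}\,\mathrm{Sgn}\big(\mathrm{Hess}(R_f)(p)\big).
$$

The signature of a hypersurface is defined in Section 2.3. That of the Hessian is the sign of its determinant. The proofs of Theorems I and II take place near $p$, so these two results also hold when $M$ is not compact.

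**Theorem III, Uniqueness - Short Version.** *Suppose that $R_f$ is a Morse function. There is $\delta>0$ with the following property. Let $0<t\leqslant\delta$, and let $\Sigma$ be a closed, connected, locally strictly convex immersed hypersurface such that:*

*(i) $\Sigma$ has $K$-curvature $h_t$;*

*(ii) $\mathrm{Diam}_M(\Sigma)\leqslant\delta$; and*

*(iii) if $n=1$, then $\Sigma$ has turning number one in a normal chart.*

*Then $\Sigma$ is one of Ye's spheres, up to reparametrisation.*

*Remark:* In [14] it is also assumed that $\Sigma$ is a sphere, that $\mathrm{Diam}_M(\Sigma)\leqslant Ct$, and that $K$ is either mean curvature or a convex curvature function of unbounded growth. That statement follows from ours on taking $t\leqslant\min(\delta,\delta/C)$.

The Morse hypothesis is implicit in [14], since it is needed to define Ye's spheres. Section 5.1 gives a version for arbitrary $f$. Condition (iii) holds for embedded curves. It cannot be omitted, because a circle may be traversed twice (compare [14, §2.3]).

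The three theorems give the count. If $R_f$ is Morse and $t$ is small, then the hypersurfaces of Theorem III correspond bijectively to the critical points of $R_f$. By the Poincaré-Hopf Theorem, and since $\chi(M)=0$ when $n$ is even:
$$
\sum_\Sigma\mathrm{Sgn}(\Sigma)=(-1)^n\chi(M)=-\chi(M).
$$

### 1.3 Summary and Acknowledgements.

(i) Section 2 collects the standard facts that we use.

(ii) Section 3 proves Theorem I. The argument is Ye's Lyapunov-Schmidt reduction [15], carried out at every point of $M$ as in Pacard and Xu [11]. We claim no novelty for it.

(iii) Section 4 proves Theorem II. The idea of testing the Jacobi operator against a displacement of the centre comes from [14, §4.4] and [12, §3.3]. We combine it with a spectral projection, so that neither an expansion of the operator nor self-adjointness is required.

(iv) Section 5 proves Theorem III. The main new step is Proposition 5.1. The use of Simons' formula to characterise spheres goes back to Nomizu and Smyth [10] and, for concave curvature functions, to Ecker and Huisken [3]. Modifying the largest principal curvature by lower order terms is a standard device (see [2], [13], and [5] for the use of a convex ambient function). Our contribution is a modification which yields almost-umbilicity, and not just an upper bound.

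## 2 - Preliminaries.

### 2.1 Curvature Functions.

By a **curvature function** we mean a smooth, symmetric, concave function $K$ on $]0,\infty[^n$ which is homogeneous of degree $1$ and satisfies $K(1,\dots,1)=1$ and $K_i:=\partial_iK>0$. Every curvature function in the sense of [14] restricts to one of these.

As a function of the eigenvalues, $K$ defines a smooth, concave function of positive definite symmetric matrices. Its derivative at $\mathrm{diag}(\kappa)$ is $B\mapsto\sum_iK_i(\kappa)B_{ii}$ (see [1, §3] and [6, §2.1]). In particular, $DK_{\mathrm{Id}}=\frac1n\mathrm{Tr}$.

Concavity and homogeneity give $K(\mu)\leqslant\sum_iK_i(\kappa)\mu_i$, with equality when $\mu=\kappa$. Taking $\mu$, and then $\kappa$, equal to $(1,\dots,1)$, we obtain:
$$
\sum_iK_i\kappa_i=K,\qquad \mathcal T:=\sum_iK_i\geqslant1,\qquad K\leqslant\frac1n\sum_i\kappa_i.\tag{1}
$$

Let $\Sigma$ be an immersed hypersurface with unit normal $N$ and shape operator $A=\nabla N$. It is **locally strictly convex** when the eigenvalues $\kappa_1\geqslant\dots\geqslant\kappa_n$ of $A$ are positive. Its **$K$-curvature** is then $K(A)$.

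### 2.2 Spherical Harmonics.

On the unit sphere $S\subset\mathbb R^{n+1}$, set:
$$
L=-\tfrac1n(\Delta+n).
$$
This operator is self-adjoint, with eigenvalues $\mu_k=(k-1)(k+n)/n$ for $k\geqslant0$. The eigenvalue $\mu_0=-1$ is simple, and $\mu_k>1$ for $k\geqslant2$. The kernel $H_1$ consists of the functions $y\mapsto\langle\xi,y\rangle$, and **we identify this function with the vector $\xi$**.

Let $\Pi$ be the $L^2$-orthogonal projection onto $H_1$, so that $\Pi L=0$. On functions orthogonal to $H_1$, the operator $L$ is an isomorphism from $W^{2,2}$ to $L^2$, and from $C^{k+2,\alpha}$ to $C^{k,\alpha}$.

The projection $\Pi$ annihilates even functions. The averages over $S$ of $y_iy_j$ and $y_iy_jy_ky_l$ are:
$$
\frac{\delta_{ij}}{n+1}\qquad\text{and}\qquad\frac{\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{(n+1)(n+3)}.
$$
Summing over repeated indices, we therefore have, for any $3$-tensor $Q$:
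$$
\Pi(Q_{ijk}y_iy_jy_k)=\frac1{n+3}(Q_{iil}+Q_{ili}+Q_{lii})\,y_l.\tag{2}
$$

### 2.3 The Jacobi Operator and Simons' Formula.

Let $\Sigma$ be a closed hypersurface of $K$-curvature $h\in C^\infty(M)$. Under any variation of $\Sigma$ with normal component $\psi$, the derivative of $K(A)-h$ is:
$$
J\psi=-DK_A\big(\mathrm{Hess}^\Sigma\psi+\psi(A^2+\mathsf R_N)\big)-\langle\nabla h,N\rangle\psi,\tag{3}
$$
where $\mathsf R_N=\mathrm{Riem}(\cdot,N)N$. The tangential component contributes nothing, since $K(A)-h$ vanishes along $\Sigma$. For the Euclidean unit sphere with $h=1$, we have $J=L$.

We call $\Sigma$ **non-degenerate** when its **Jacobi operator** $J$ is invertible. The **signature** $\mathrm{Sgn}(\Sigma)=\mathrm{Sgn}(J)$ is then $(-1)^m$, where $m$ counts the negative real eigenvalues of $J$ with algebraic multiplicity.

From now on, a semi-colon denotes covariant differentiation in $\Sigma$.

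**Lemma 2.1, Simons' Formula.** *Let $\Sigma$ be locally strictly convex. In an orthonormal basis of principal directions, with constants depending only on $(M,g)$:*
$$
A_{ij;k}=A_{ik;j}+O(1),\qquad A_{11;ii}=A_{ii;11}+\kappa_1\kappa_i(\kappa_1-\kappa_i)+O(1+\kappa_1).
$$

**Proof:** By the Codazzi equation, $A_{ij;k}-A_{ik;j}$ is the ambient curvature tensor with one entry equal to $N$. It is thus $O(1)$, and its covariant derivative is $O(1+\kappa_1)$. Hence $A_{11;ii}=A_{1i;1i}$ and $A_{ii;11}=A_{1i;i1}$, modulo $O(1+\kappa_1)$. The Ricci identity and the Gauss equation give:
$$
A_{1i;1i}-A_{1i;i1}=(\kappa_1-\kappa_i)(\kappa_1\kappa_i+O(1)).\qquad\square
$$

## 3 - Existence.

### 3.1 Overview.

We reduce the curvature equation to the vanishing of a vector field over $M$.

Let $g^{t,x}$ be the metric on the ball of radius $2$ in $T_xM$ whose value at $z$ is that of $\mathrm{Exp}_x^*g$ at $tz$. It is smooth in $(t,x,z)$ for $|t|$ small, and it differs from the Euclidean metric by $O(t^2)$ in every $C^k$ norm. Let $K^{t,x}(\varphi)$ be the $K$-curvature, in this metric, of the radial graph $y\mapsto(1+\varphi(y))y$. With $i$ as in Section 1.2, define:
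$$
\Phi(t,x,\varphi)=K^{t,x}(\varphi)-1-t^2f\circ i.
$$
For $t>0$, scaling shows that $\Phi$ is the function $t(K(A)-h_t)$ on the centred sphere $(t,x,\varphi)$.

When $|t|$ and $\|\varphi\|_{C^2}$ are small, the value of $\Phi$ at $y$ is a smooth function of $t$, $x$ and the $2$-jet of $\varphi$ at $y$. We identify $S_x$ with $S$ using local orthonormal frames. Then $\Phi$ is smooth in $(t,x,\varphi)$ as a map from $C^{k+2,\alpha}$ to $C^{k,\alpha}$, and $D_\varphi\Phi(t,x,0)=L+O(t^2)$. In these norms:
$$
\Phi(t,x,\varphi)=\Phi(t,x,0)+L\varphi+O\big(t^2\|\varphi\|+\|\varphi\|^2\big).\tag{4}
$$

### 3.2 Geodesic Spheres.

The following is the only expansion that we need to compute.

**Lemma 3.1.** *We have $\Phi(t,x,0)=O(t^2)$ and $\Pi\Phi(t,x,0)=-ct^3\nabla R_f(x)+O(t^4)$.*

**Proof:** Let $\gamma(t)=\mathrm{Exp}_x(ty)$. Write $\mathsf R(t)$ for the matrix of $\mathsf R_{\gamma'(t)}$ in a parallel orthonormal frame of $(\gamma')^\perp$. The geodesic sphere of radius $t$ has shape operator $A=Y'Y^{-1}$, where $Y''=-\mathsf RY$, $Y(0)=0$ and $Y'(0)=\mathrm{Id}$. Thus:
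$$
Y=t\,\mathrm{Id}-\tfrac{t^3}6\mathsf R(0)-\tfrac{t^4}{12}\mathsf R'(0)+O(t^5),\qquad
tA=\mathrm{Id}-\tfrac{t^2}3\mathsf R(0)-\tfrac{t^3}4\mathsf R'(0)+O(t^4).
$$
Since $DK_{\mathrm{Id}}=\frac1n\mathrm{Tr}$:
$$
\Phi(t,x,0)(y)=-t^2\Big(\tfrac13\mathrm{Ric}(y,y)+f(x)\Big)-t^3\Big(\tfrac14(\nabla_y\mathrm{Ric})(y,y)+\langle\nabla f,y\rangle\Big)+O(t^4).
$$
The coefficient of $t^2$ is even, so $\Pi$ annihilates it. By (2) and the contracted Bianchi identity, $\Pi$ sends $(\nabla_y\mathrm{Ric})(y,y)$ to $\frac{2(n+1)}{n+3}\nabla R=4c\nabla R$. $\square$

### 3.3 Reduction to a Vector Field.

**Proposition 3.2.** *There are $\epsilon>0$ and smooth families of functions $\varphi_{t,x}\in C^\infty(S_x)$ and vector fields $V_t$, defined for $|t|<\epsilon$ and $x\in M$, such that:*

*(i) $\Pi\varphi_{t,x}=0$ and $\Phi(t,x,\varphi_{t,x})=t^3V_t(x)$;*

*(ii) $\varphi_{t,x}=O(t^2)$ and $V_0=-c\nabla R_f$; and*

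*(iii) if $\|\varphi\|_{C^2}<\epsilon$, $\Pi\varphi=0$ and $\Phi(t,x,\varphi)\in H_1$, then $\varphi=\varphi_{t,x}$.*

**Proof:** Apply the Implicit Function Theorem to the equation $(\mathrm{Id}-\Pi)\Phi=0$, with unknown $\varphi\in C^{2,\alpha}\cap H_1^\perp$, at each point $(0,x,0)$. By local uniqueness and compactness of $M$, we obtain a single family $\varphi_{t,x}$ with $\varphi_{0,x}=0$.

Each $\varphi_{t,x}$ is smooth, being a $C^{2,\alpha}$ solution of a smooth elliptic equation [7, Lemma 17.16]. By linear elliptic regularity, the linearised equation remains invertible in each $C^{k+2,\alpha}\cap H_1^\perp$. The family is therefore smooth in each of these spaces.

Since $\partial_t\Phi(0,x,0)=0$, differentiating the equation gives $\partial_t\varphi_{t,x}|_{t=0}=0$. Hence $\varphi_{t,x}=O(t^2)$. Since $\Pi L=0$, it follows from (4) and Lemma 3.1 that:
$$
\Phi(t,x,\varphi_{t,x})=\Pi\Phi(t,x,\varphi_{t,x})=-ct^3\nabla R_f(x)+O(t^4).
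$$
By Taylor's Theorem, the quotient $V_t(x)$ of this expression by $t^3$ is smooth across $t=0$. This proves (i) and (ii).

For (iii), set $w=\varphi-\varphi_{t,x}$. The Mean Value Theorem, applied to $2$-jets, gives the pointwise bound:
$$
\big|\Phi(t,x,\varphi)-\Phi(t,x,\varphi_{t,x})-Lw\big|\leqslant C\epsilon\big(|w|+|\nabla w|+|\nabla^2w|\big).
$$
The first two terms on the left lie in $H_1$, whereas $w$ and $Lw$ are orthogonal to $H_1$. Consequently:
$$
\|w\|_{W^{2,2}}\leqslant C'\|Lw\|_{L^2}\leqslant C''\epsilon\|w\|_{W^{2,2}}.
$$
The constants do not depend on $\epsilon$, so $w=0$ once $\epsilon$ is small enough. $\square$

**Proof of Theorem I:** The point $p$ is a non-degenerate zero of $V_0$. The Implicit Function Theorem gives a smooth curve $p_t$, with $p_0=p$, such that $p_t$ is the only zero of $V_t$ in a fixed neighbourhood of $p$. Take $\varphi_t=\varphi_{t,p_t}$. $\square$

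*Remark:* The long version of Theorem I in [14] assumes only that $\mathrm{Hess}(R_f)(p)$ is non-degenerate. It follows in the same way, on requiring $V_t(p_t)$ to be the parallel transport of $V_0(p)$.

## 4 - The Signature.

### 4.1 Overview.

Let $J_t$ be $t^2$ times the Jacobi operator of $\Sigma_t$, viewed as an operator over $S$. By scaling, $J_t$ is the Jacobi operator of the radial graph of $\varphi_t$, for the metric $g^{t,p_t}$ and the prescribing function $z\mapsto1+t^2f(\mathrm{Exp}_{p_t}(tz))$. By (3), its coefficients converge uniformly to those of $L$ as $t\to0$. It remains to see what becomes of the kernel of $L$.

### 4.2 Moving the Centre.

**Proposition 4.1.** *There are linear maps $\Psi_t:H_1\to C^\infty(S)$, converging in $L^2$ to the inclusion as $t\to0$, such that:*
$$
J_t\Psi_t\xi=t^4(\nabla_\xi V_t)(p_t).
$$

**Proof:** Let $x_s=\mathrm{Exp}_{p_t}(s\xi)$, and identify the tangent spaces along this curve by parallel transport. Let $i_{s,t}$ be the centred sphere $(t,x_s,\varphi_{t,x_s})$, and define:
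$$
\Psi_t\xi=\langle\partial_si_{s,t}|_{s=0},N\rangle.
$$
This is linear in $\xi$. The map $i_{s,t}(y)$ is smooth in $(s,t,y)$, with $i_{s,0}(y)=x_s$, and the normal $N$ at $i_{0,t}(y)$ tends to $y$. Hence $\Psi_t\xi$ tends uniformly to $\langle\xi,\cdot\rangle$.

By Proposition 3.2 (i), $K(A)-h_t=t^2V_t(x_s)$ along $i_{s,t}$. Differentiate this at $s=0$, and multiply by $t^2$. $\square$

### 4.3 Perturbation of the Spectrum.

**Lemma 4.2.** *Let $J_t$ be real second order operators over $S$ whose coefficients converge uniformly to those of $L$. Suppose that $J_t\Psi_t=t^4B_t$, where the linear maps $\Psi_t:H_1\to C^\infty(S)$ converge in $L^2$ to the inclusion, and $B_t\in\mathrm{End}(H_1)$ converges to an invertible map $B_0$. Then, for small $t>0$, $J_t$ is invertible and:*
$$
\mathrm{Sgn}(J_t)=-\mathrm{sign}\det B_0.
$$

**Proof:** Let $D_{-1},D_0\subset\mathbb C$ be the open discs of radius $\frac14$ about $-1$ and $0$. Set:
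$$
Z=\{\mathrm{Re}\,z\leqslant\tfrac12\}\setminus(D_{-1}\cup D_0).
$$
For $z\in Z$ we have $|\mu_k-z|\geqslant\frac18(1+|\mu_k|)$ for all $k$. Thus $(L-z)^{-1}:L^2\to W^{2,2}$ is bounded uniformly over $Z$. Moreover, $J_t\to L$ in norm as maps from $W^{2,2}$ to $L^2$. By the Neumann series, $(J_t-z)^{-1}$ exists over $Z$ for small $t$, and converges uniformly to $(L-z)^{-1}$.

Integrating around the two circles, we see that the spectral projections of $J_t$ associated to the two discs converge in norm to those of $L$. They therefore have ranks $1$ and $n+1$ (see [8, I.4.6 and III.6.4]). Since $J_t$ is real, these projections are real, and the single eigenvalue in $D_{-1}$ is real and negative.

Let $P_t$ be the projection associated to $D_0$, and let $E_t$ be its real image. The maps $\alpha_t=P_t\Psi_t$ and $\beta_t=P_t|_{H_1}$ both converge to the inclusion of $H_1$. They are thus isomorphisms from $H_1$ onto $E_t$, and $\alpha_t^{-1}\beta_t\to\mathrm{Id}$. Since $P_t$ commutes with $J_t$, the hypothesis gives $J_t\alpha_t=t^4\beta_tB_t$. Hence:
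$$
t^{-4}\,\alpha_t^{-1}J_t\alpha_t=\alpha_t^{-1}\beta_tB_t\longrightarrow B_0.
$$
It follows that $\det(J_t|_{E_t})$ is non-zero and has the sign of $\det B_0$. In particular, $J_t$ is invertible.

Non-real eigenvalues occur in conjugate pairs, so this sign is $(-1)^m$, where $m$ counts the negative real eigenvalues in $D_0$. The only other negative real eigenvalue is the one in $D_{-1}$. $\square$

**Proof of Theorem II:** By Proposition 4.1, Lemma 4.2 applies with $B_t=\nabla V_t(p_t)$. Here $B_0=-c\,\mathrm{Hess}(R_f)(p)$, whose determinant has sign $(-1)^{n+1}\mathrm{Sgn}(\mathrm{Hess}(R_f)(p))$. $\square$

## 5 - Uniqueness.

### 5.1 Overview.

We prove the following statement, in which $f$ is arbitrary.

**Theorem III, Uniqueness - Long Version.** *There is $\delta>0$ with the following property. For $0<t\leqslant\delta$, every closed, connected, locally strictly convex immersed hypersurface satisfying conditions (i)-(iii) of Section 1.2 is a reparametrisation of $(t,x,\varphi_{t,x})$, for some zero $x$ of $V_t$. When $R_f$ is a Morse function, this is one of Ye's spheres.*

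We first show that such a hypersurface is almost umbilic. We then choose a centre for it, so that Proposition 3.2 (iii) applies.

### 5.2 Small Convex Solutions are Almost Umbilic.

**Proposition 5.1.** *There are $\delta_0,C>0$, depending only on $(M,g)$ and $f$, with the following property. Let $0<t\leqslant\delta\leqslant\delta_0$. If $\Sigma$ is a closed, locally strictly convex immersed hypersurface of $K$-curvature $h_t$ with $\mathrm{Diam}_M(\Sigma)\leqslant\delta$, then:*
$$
\|tA-\mathrm{Id}\|\leqslant C\delta.
$$

**Proof:** All constants below depend only on $(M,g)$ and $f$. Write $h=h_t=t^{-1}+tf$. Its first and second ambient derivatives are $O(1)$. For $\delta_0$ small we have $h\geqslant1$, and so $\kappa_1\geqslant1$ by (1).

*The test function.* Let $r$ be the distance in $M$ to some point of $\Sigma$, and set:
$$
\rho=1+\frac{r^2}{2\delta},\qquad u=\langle\nabla\rho,N\rangle,\qquad W=\rho\kappa_1-u.
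$$
The tensor $\mathrm{Hess}(r^2/2)-g$ is smooth and is $O(r^2)$. Thus, over the ball $\{r\leqslant\delta\}$, which contains $\Sigma$:
$$
1\leqslant\rho\leqslant1+\delta,\qquad\|\nabla\rho\|\leqslant1,\qquad\mathrm{Hess}(\rho)=\delta^{-1}g+T,
$$
where $T$ and $\nabla T$ are $O(1)$. In particular, $|u|\leqslant1$ and $W\geqslant0$. In any orthonormal frame of $\Sigma$:
$$
\rho_{;ii}=\delta^{-1}-uA_{ii}+O(1),\qquad u_{;i}=\sum_jA_{ij}\rho_{;j}+T(e_i,N).\tag{5}
$$

Let $q$ be a point where $W$ is greatest, and let $e_1,\dots,e_n$ be orthonormal principal directions at $q$. Extend $e_1$ by parallel transport along the geodesics of $\Sigma$ leaving $q$, and set $a=\langle Ae_1,e_1\rangle$. Then $a\leqslant\kappa_1$, with equality at $q$, so the smooth function $\rho a-u$ has a local maximum at $q$. We now compute at $q$, where $a_{;ii}=A_{11;ii}$, and we write $\mathcal Lv=\sum_iK_iv_{;ii}$.

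*The derivatives at $q$.* Differentiating $K(A)=h$ once and twice, and using concavity, we obtain:
$$
\sum_iK_iA_{ii;j}=h_{;j}=O(1),\qquad\sum_iK_iA_{ii;11}\geqslant h_{;11}\geqslant-C\kappa_1.\tag{6}
$$
Since $\kappa_1\geqslant1$ and $\mathcal T\geqslant1$, Lemma 2.1 and (6) give:
$$
\mathcal La\geqslant\sum_iK_i\kappa_1\kappa_i(\kappa_1-\kappa_i)-C\kappa_1\mathcal T.\tag{7}
$$
Next, differentiate the second formula of (5). The derivative of its last term is $O(\kappa_1)$, and $A_{ij;i}=A_{ii;j}+O(1)$. Hence:
$$
u_{;ii}=\kappa_i\rho_{;ii}+\sum_jA_{ii;j}\rho_{;j}+O(\kappa_1).
$$
By (6), it follows that:
$$
\mathcal Lu=\sum_iK_i\kappa_i\rho_{;ii}+O(\kappa_1\mathcal T).\tag{8}
$$
Finally, $q$ is a critical point of $\rho a-u$, so $\rho a_{;i}=u_{;i}-\kappa_1\rho_{;i}=O(\kappa_1)$. Thus:
$$
\sum_iK_i\rho_{;i}a_{;i}=O(\kappa_1\mathcal T).\tag{9}
$$

*The maximum principle.* Using (7), (8) and (9), then (5), and finally $\kappa_iW\geqslant0$ and (1), we obtain:
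$$
\begin{aligned}
0\geqslant\mathcal L(\rho a-u)
&=\rho\,\mathcal La+2\sum_iK_i\rho_{;i}a_{;i}+\kappa_1\mathcal L\rho-\mathcal Lu\\
&\geqslant\sum_iK_i(\kappa_1-\kappa_i)(\rho\kappa_1\kappa_i+\rho_{;ii})-C\kappa_1\mathcal T\\
&\geqslant\sum_iK_i(\kappa_1-\kappa_i)(\kappa_iW+\delta^{-1})-C\kappa_1\mathcal T\\
&\geqslant\delta^{-1}(\kappa_1\mathcal T-h)-C\kappa_1\mathcal T.
\end{aligned}
$$
Thus $(1-C\delta)\kappa_1\mathcal T\leqslant h$ at $q$. Since $\mathcal T\geqslant1$, this gives $t\kappa_1(q)\leqslant1+O(\delta)$ when $\delta_0$ is small.

At every point of $\Sigma$, we have $\kappa_1\leqslant W+1\leqslant W(q)+1\leqslant(1+\delta)\kappa_1(q)+2$. Since $t\leqslant\delta$, it follows that $t\kappa_1\leqslant1+O(\delta)$ everywhere. The last inequality of (1) then gives:
$$
t\kappa_n\geqslant nth-(n-1)t\kappa_1\geqslant1-O(\delta).\qquad\square
$$

*Remark:* The function $W$ is the largest principal curvature of $\Sigma$ in the conformal metric $\rho^{-2}g$. This metric has sectional curvatures of about $2/\delta$, which accounts for the favourable term $\delta^{-1}$ above.

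### 5.3 Choosing the Centre.

**Proposition 5.2.** *Let $\Sigma_m$ be closed, connected immersed hypersurfaces, of turning number one if $n=1$. Suppose that $t_m\to0^+$, that $\mathrm{Diam}_M(\Sigma_m)\to0$, and that $t_mA\to\mathrm{Id}$ uniformly. Then, for large $m$, $\Sigma_m$ is a reparametrisation of a centred sphere $(t_m,x_m,\varphi_m)$ with $\Pi\varphi_m=0$, and $\|\varphi_m\|_{C^2}\to0$.*

**Proof:** We drop the index $m$, and we call $t^{-1}\mathrm{Exp}_x^{-1}$ the rescaled chart at $x$.

Choose a point $q$ on $\Sigma$. In normal coordinates at $q$, the metric along $\Sigma$ is Euclidean up to $o(1)$, and its Christoffel symbols are $o(1)$. In the rescaled chart at $q$, the Euclidean shape operator of $\Sigma$ is therefore $\mathrm{Id}+o(1)$. The Gauss map is thus a covering of $S$. It is a diffeomorphism, by simple connectedness if $n\geqslant2$, and by hypothesis if $n=1$.

Parametrise $\Sigma$ in this chart by the inverse $e$ of the Gauss map. Since $De$ is the inverse of the shape operator, there is a vector $z$ such that:
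$$
e(y)=z+y+o(1)\quad\text{in }C^1.
$$
The vector $z$ is bounded, because $e$ passes through the origin.

For $\|w\|\leqslant\frac12$, let $x_w=\mathrm{Exp}_q(t(z+w))$, and identify $T_{x_w}M$ with $T_qM$ by parallel transport. With this identification, the smooth map $G(a,b)=\mathrm{Exp}^{-1}_{\mathrm{Exp}_q(a)}(\mathrm{Exp}_q(b))$ has linear part $b-a$ at the origin. The transition between the rescaled charts at $q$ and $x_w$ is therefore:
$$
v\mapsto t^{-1}G(t(z+w),tv)=v-z-w+O(t),
$$
where the error is measured in $C^2$ over bounded sets.

In the rescaled chart at $x_w$, the hypersurface $\Sigma$ is thus $C^1$-close to the unit sphere about $-w$, and has shape operator $\mathrm{Id}+o(1)$. It is consequently the radial graph of a function $\varphi_w$, which depends continuously on $w$. The $2$-jet of a radial graph is a smooth function of its position, normal and shape operator. Hence, in $C^2$ and uniformly in $w$:
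$$
1+\varphi_w(y)=-\langle w,y\rangle+\sqrt{1-\|w\|^2+\langle w,y\rangle^2}+o(1).\tag{10}
$$
The square root is even in $y$, so $\Pi\varphi_w=-w+o(1)$. By Brouwer's Theorem, the map $w\mapsto w+\Pi\varphi_w$ has a fixed point in the ball $\|w\|\leqslant\frac12$. At this point $\Pi\varphi_w=0$ and $w=o(1)$, and (10) gives $\|\varphi_w\|_{C^2}=o(1)$. $\square$

**Proof of Theorem III:** Suppose that no $\delta$ satisfies the first assertion. Then there are counterexamples $\Sigma_m$, of $K$-curvature $h_{t_m}$, with $t_m\leqslant1/m$ and $\mathrm{Diam}_M(\Sigma_m)\leqslant1/m$.

By Propositions 5.1 and 5.2, for large $m$, $\Sigma_m$ is a centred sphere $(t_m,x_m,\varphi_m)$ with $\Pi\varphi_m=0$ and $\|\varphi_m\|_{C^2}\to0$. Its curvature equation reads $\Phi(t_m,x_m,\varphi_m)=0$. Proposition 3.2 then gives $\varphi_m=\varphi_{t_m,x_m}$ and $V_{t_m}(x_m)=0$ for large $m$, which is a contradiction.

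Now suppose that $R_f$ is Morse. Since $M$ is compact and $V_t\to-c\nabla R_f$ uniformly, for small $t$ every zero of $V_t$ lies in one of the finitely many neighbourhoods used in the proof of Theorem I. It is therefore one of the points $p_t$. After reducing $\delta$, the second assertion follows. $\square$

## 6 - Bibliography.

[1] Caffarelli L., Nirenberg L., Spruck J., The Dirichlet problem for nonlinear second order elliptic equations. III. Functions of the eigenvalues of the Hessian, *Acta Math.* **155** (1985), 261-301

[2] Caffarelli L., Nirenberg L., Spruck J., Nonlinear second-order elliptic equations. V. The Dirichlet problem for Weingarten hypersurfaces, *Comm. Pure Appl. Math.* **41** (1988), 47-70

[3] Ecker K., Huisken G., Immersed hypersurfaces with constant Weingarten curvature, *Math. Ann.* **283** (1989), 329-332

[4] Enciso A., Fernández A. J., Peralta-Salas D., Small spheres with prescribed nonconstant mean curvature in Riemannian manifolds, arXiv:2302.09809

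[5] Gerhardt C., Closed Weingarten hypersurfaces in Riemannian manifolds, *J. Differential Geom.* **43** (1996), 612-641

[6] Gerhardt C., *Curvature problems*, International Press, Somerville, (2006)

[7] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, 2nd ed., Springer-Verlag, Berlin, (1983)

[8] Kato T., *Perturbation theory for linear operators*, Springer-Verlag, New York, (1966)

[9] Mahmoudi F., Constant $k$-curvature hypersurfaces in Riemannian manifolds, *Differential Geom. Appl.* **28** (2010), 1-11

[10] Nomizu K., Smyth B., A formula of Simons' type and hypersurfaces with constant mean curvature, *J. Differential Geom.* **3** (1969), 367-377

[11] Pacard F., Xu X., Constant mean curvature spheres in Riemannian manifolds, *Manuscripta Math.* **128** (2009), 275-295

[12] Rosenberg H., Smith G., Degree theory of immersed hypersurfaces, arXiv:1010.1879

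[13] Sheng W., Urbas J., Wang X.-J., Interior curvature bounds for a class of curvature equations, *Duke Math. J.* **123** (2004), 235-264

[14] Smith G., Constant curvature hyperspheres and the Euler Characteristic, arXiv:1103.3235

[15] Ye R., Foliation by constant mean curvature spheres, *Pacific J. Math.* **147** (1991), 381-396
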